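\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\begin{document}

\title[Recognising Connectivity Functions]{Recognising Graphic and Hypergraphic Connectivity Functions with Linearly Many Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em connectivity function} is a symmetric submodular set function that vanishes on the empty set. Bowler and Jowett proved that polynomially many evaluations suffice to decide whether a connectivity function on $n$ elements comes from a graph. We show that $O(n)$ evaluations suffice, and that this is best possible. More generally, we show that the number of evaluations needed to decide whether a connectivity function comes from a hypergraph of rank at most $r$, where $2\leq r<n$, is $2^{\Theta(r)}n$. This number is linear for each fixed rank, and is polynomial exactly when $r=O(\log n)$.
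\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements. A function $\lambda:2^E\to\mathbb R$ is a {\em connectivity function} if it is symmetric and submodular and $\lambda(\emptyset)=0$. A graph with edge set $E$ gives an example, in which the value of $X$ is the number of vertices that meet both $X$ and $E-X$. Functions of this form are called {\em graphic}.

Bowler and Jowett \cite{BJ} proved that one can decide whether an arbitrary connectivity function is graphic with polynomially many evaluations. They do not specify the polynomial. Their method evaluates the function on all pairs of edges, and then on up to $O(\deg(u)\deg(v))$ sets for each edge $uv$, so it uses $\Omega(n^2)$ and $O(n^3)$ evaluations. Our first theorem gives the correct order of magnitude.

\begin{Theorem}\label{graphs}
There is a deterministic polynomial-time algorithm that, given a connectivity function $\lambda$ on $n$ elements, uses $O(n)$ evaluations to decide whether $\lambda$ is graphic, and finds a graph with connectivity function $\lambda$ if there is one. Every algorithm that always decides this correctly needs at least $n-2$ evaluations in the worst case.
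\end{Theorem}

The connectivity function of a hypergraph is defined in the same way. A hypergraph has {\em rank} at most $r$ if each edge is incident with at most $r$ vertices. Our second theorem shows how far polynomial recognition extends.

\begin{Theorem}\label{hypergraphs}
Let $2\leq r<n$. There is a deterministic algorithm that, given a connectivity function $\lambda$ on $n$ elements, uses $2^{O(r)}n$ evaluations to decide whether $\lambda$ is the connectivity function of a hypergraph of rank at most $r$, and finds such a hypergraph if there is one. Every algorithm that always decides this correctly needs at least $(2^r-1)\lfloor n/(r+1)\rfloor$ evaluations in the worst case.
\end{Theorem}

Thus polynomially many evaluations suffice if, and only if, $r=O(\log n)$. When the algorithm accepts, it knows $\lambda$ completely, so the upper bound on evaluations also holds for any subclass, such as simple graphs or planar graphs. Exchanging vertices and edges turns the connectivity function of a hypergraph into a cut function, so the theorem is equally about recognising cut functions of $n$-vertex hypergraphs of maximum degree at most $r$. We have not tried to make the constants small, and for $r\geq3$ we bound only the number of evaluations, not the running time.

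The plan of the proof is that of \cite{BJ}, and goes back to Seymour's recognition of graphic matroids \cite{Seymour}: build a candidate, and then compare it with the given function. Both halves must now be done with linearly many evaluations.

The closest earlier work on the first half is by Chakrabarty and Liao. In \cite{CL24} they learn a partition with $O(n)$ rank queries, which is essentially the building problem for rank one. In \cite{CL26} they find the components of a hypergraph with an expected $O(n)$ cut queries, and reconstruct certain even and linear hypergraphs, with bounds that carry a factor of $\log n$. These results assume that the function is of the required kind. We take from them the scheme of merging pieces by coin weighing and charging the cost to the vertices that become identified. To use it here we have to deal with overlapping stars of unbounded size, and with the fact that the function need not determine the hypergraph.

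For the second half we use an idea from \cite{BJ}: submodularity bounds the effect of adding an edge to a set by its effect on a suitable subset, and symmetry turns the bound into an equality. Our saving comes from not evaluating most of these subsets. We place them in a few intervals of the subset lattice, and check each interval as a whole.

Section 2 fixes notation and gives two lemmas on weighing. Section 3 builds the candidate hypergraph. Section 4 compares it with the given function and completes the upper bounds. Section 5 proves the lower bounds, including one for integer-valued functions.

\section{Preliminaries}

Logarithms are to base two, and all implied constants are absolute. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X-\{e\}$. A statement in square brackets has value $1$ if it is true and $0$ otherwise.

For a set function $f$ on $E$ and $X\subseteq E-e$, put $f(e|X)=f(X+e)-f(X)$. The function $f$ is {\em submodular} if $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ for all $X$ and $Y$. In that case $f(e|X)\geq f(e|Y)$ whenever $X\subseteq Y\subseteq E-e$. It is {\em symmetric} if $f(X)=f(E-X)$ for all $X$. In that case
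\begin{equation}\label{symmetry}
f(e|X)=-f(e|E-X-e).
\end{equation}

\begin{definition}
Let $H$ be a hypergraph with edge set $E$, where parallel edges are allowed. The {\em star} $S_v$ of a vertex $v$ is the set of edges incident with $v$. We write $V(X)$ for the set of vertices whose stars meet $X$, and call the members of $V(e)=V(\{e\})$ the {\em ends} of $e$. The {\em connectivity function} of $H$ is given by $\gamma_H(X)=|V(X)\cap V(E-X)|$.
\end{definition}

Vertices incident with at most one edge contribute nothing to $\gamma_H$. We delete them, so that {\em every star has at least two elements}, and we allow an edge to have no ends. Since pendant vertices can be put back, the graphic functions are exactly the connectivity functions of hypergraphs of rank at most two.

Let $X\subseteq E-e$. An end $v$ of $e$ is {\em empty} for $X$ if $S_v\cap X=\emptyset$, and {\em full} for $X$ if $S_v-e\subseteq X$. Then $\gamma_H(e|X)$ is the number of empty ends minus the number of full ends. That is,
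\begin{equation}\label{marginal}
\gamma_H(e|X)=\sum_{v\in V(e)}\chi_{S_v-e}(X),\quad\text{where }\chi_T(X)=[T\cap X=\emptyset]-[T\subseteq X].
\end{equation}

The next lemma is the classical coin-weighing bound \cite{CM,Lindstrom}. We include a proof, following Lindstr\"om's method, to show that the decoding is efficient.

\begin{Lemma}\label{coins}
Let $N,q\geq1$. An unknown vector $x\in\{0,\ldots,q\}^N$ can be found in polynomial time by asking for the sums of $O(N\log(2q)/\log(2N))$ sets of its coordinates.
\end{Lemma}

\begin{proof}
Let $b=\lceil\log(q+1)\rceil$, and let $k$ be the least positive integer with $k2^{k-1}\geq bN$. There are at least $N$ pairs $(S,j)$ with $S\subseteq\{1,\ldots,k\}$ and $j$ an integer satisfying $0\leq bj<|S|$. Pad $x$ with zeros and index it by these pairs. For each pair choose a family $\mathcal A_{S,j}$ of exactly $2^{bj}$ subsets of $S$ of even size. For each $T\subseteq\{1,\ldots,k\}$ ask for
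\[y_T=\sum_{(S,j)}x_{S,j}\,[T\cap S\in\mathcal A_{S,j}].\]
This takes $2^k=O(bN/\log(2N))$ questions.

In $\sum_{T\subseteq S}(-1)^{|T|}y_T$, the coefficient of $x_{S',j}$ is zero unless $S\subseteq S'$, and is $2^{bj}$ if $S'=S$. Taking the sets $S$ in decreasing order of size, we therefore obtain $\sum_j2^{bj}x_{S,j}$. The numbers $x_{S,j}$ are its digits in base $2^b$.
\end{proof}

A {\em rectangle sum} of a matrix is the sum of the entries in a chosen set of rows and a chosen set of columns. The following is a variant of known results on reconstructing graphs of bounded degree \cite{GK} and sparse matchings \cite{CL24}.

\begin{Lemma}\label{matrix}
Let $k,q\geq2$. Let $M$ be an unknown matrix of non-negative integers with at most $k$ rows and at most $k$ columns, each of which has sum at most $q$. Let $d$ be the sum of all the entries. Then $M$ can be found from $q^{O(1)}(d+k/\log^2k)$ rectangle sums, in time polynomial in $k$ and $q$.
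\end{Lemma}

\begin{proof}
One rectangle sum gives $d$, and we may assume that $d\geq1$. We first find the non-zero rows. Put $L=\lceil\log k\rceil^2$ and $N=2d+\lceil k/L\rceil$. Divide the rows into at most $\lceil k/L\rceil$ groups of size at most $L$. Find the total of each group by Lemma~\ref{coins}, discard the groups with total zero, halve the others, and repeat until the totals of single rows are known. There are $O(\log(2L))$ rounds, each with at most $N$ groups of total at most $qL$. Since $\log(2N)=\Omega(\log k)$, the number of sums used is
\[O\big(N\log(2L)\log(2qL)/\log k\big)=O(N\log q).\]
Find the non-zero columns in the same way.

At most $d$ rows and $d$ columns remain. Choose a prime $p$ with $\max(d,q)<p\leq2\max(d,q)$, and label the columns by distinct non-zero residues modulo $p$. For each $i\in\{1,\ldots,q\}$ and each binary place, consider the set of columns $z$ for which $z^i\bmod p$ has a $1$ in that place. Use Lemma~\ref{coins} to find the sum of every row over this set. Altogether this takes
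\[O\big(q\log p\cdot d\log q/\log(2d)\big)=q^{O(1)}d\]
rectangle sums.

Regard a row as a multiset of column labels, padded with zeros to have size $q$. We now know its first $q$ power sums modulo $p$. As $p>q$, Newton's identities give the monic polynomial with this multiset of roots, and hence give the row.
\end{proof}

\section{Building a Hypergraph from its Connectivity Function}

In this section $r\geq2$, and $\gamma$ is the connectivity function of an unknown hypergraph $H$ on $E$ of rank at most $r$. We colour the edges, find how the stars meet each colour class, and then put these pieces together. For fixed $r$, each step takes polynomial time, except for a final search that we discuss separately.

\begin{Lemma}\label{colouring}
Let $c=4r+1$. With $2^{O(r)}n$ evaluations we can partition $E$ into classes $C_1,\ldots,C_c$, some possibly empty, so that each star $S_v$ meets at least $\min(3,|S_v|)$ classes.
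\end{Lemma}

\begin{proof}
We colour one edge at a time. Let $e$ be the next edge, let $C_1,\ldots,C_c$ be the current classes, and let $C_0$ be the set of uncoloured edges other than $e$. For $v\in V(e)$, let $I_v$ be the set of $j\in\{0,\ldots,c\}$ such that $C_j$ meets $S_v-e$.

Evaluate $\gamma(e|\bigcup_{i\in J}C_i)$ for every $J\subseteq\{0,\ldots,c\}$. For $1\leq j\leq c$, let $a_j$ be the average of these values over the sets $J$ that omit $j$. An end $v$ with $j\notin I_v$ is empty and full equally often in this average. An end with $j\in I_v$ is never full, and is empty with probability $2^{1-|I_v|}$. Hence
\[a_j=\sum_{v\in V(e):\,j\in I_v}2^{1-|I_v|}\qquad\text{and}\qquad\sum_{j=1}^ca_j\leq\sum_{v\in V(e)}|I_v|2^{1-|I_v|}\leq r.\]
Give $e$ a colour $j$ with $a_j<1/4$. If $j\in I_v$ then $|I_v|\geq4$, so $S_v$ already has three colours. Thus no colour is repeated in a star until three different colours have appeared in it.
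\end{proof}

Fix such a partition. No class contains a star, and a star contained in the union of two classes consists of one edge from each.

\begin{definition}
If $v\in V(A)$, then $S_v\cap A$ is the {\em trace} of $v$ on $A$. The {\em multiplicity} of a trace is the number of vertices that have it.
\end{definition}

Let $A$ and $B$ be disjoint non-empty sets, each contained in a class. Give a vertex $v$ weight $w(v)=2$ if $S_v\subseteq A\cup B$, and $w(v)=1$ otherwise. For any $X$, the value $\gamma(X)$ is $|V(X)|$ minus the number of vertices whose stars lie in $X$. So the properties of the partition give, for $X\subseteq A$ and $Y\subseteq B$,
\begin{equation}\label{cross}
\gamma(X)+\gamma(Y)-\gamma(X\cup Y)=w\big(V(X)\cap V(Y)\big).
\end{equation}
A similar weighting is used in \cite{CL26}. For a trace $s$ on $A$ and a trace $t$ on $B$, let $m(s,t)$ be the total weight of the vertices that have both traces.

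\begin{Lemma}\label{merge}
Suppose that $|A|,|B|\leq k$ and that the traces on $A$ and on $B$ are known. Let $d=|V(A)\cap V(B)|$. Then all the numbers $m(s,t)$ can be found with $r^{O(1)}(d+k/\log^2(2k))$ evaluations.
\end{Lemma}

\begin{proof}
For each trace $s$ on $A$ choose $e_s\in s$. Form a set $F_s$ by choosing an element of $s'-s$ for each trace $s'$ on $A$ with $e_s\in s'$ and $s'\not\subseteq s$. Then $|F_s|\leq r-1$ and $F_s\cap s=\emptyset$. Put
\[D_s=V(e_s)-V(F_s)=\{v:e_s\in S_v\cap A\subseteq s\}.\]

Say that distinct traces $s$ and $s'$ {\em conflict} if $F_s+e_s$ meets $s'$ or $F_{s'}+e_{s'}$ meets $s$. The set $F_s+e_s$ meets fewer than $r^2$ traces other than $s$. So every subgraph of the conflict graph has a vertex of degree less than $2r^2$, and we can greedily divide the traces into $2r^2$ families without conflicts.

Let $\mathcal P$ be a subset of one of these families. Put $X=\bigcup_{s\in\mathcal P}F_s$ and $X'=X\cup\{e_s:s\in\mathcal P\}$. A trace $s\in\mathcal P$ is disjoint from $X$ and contains no $e_{s'}$ with $s'\in\mathcal P-\{s\}$. It follows that the sets $D_s$ with $s\in\mathcal P$ are pairwise disjoint, and that their union is $V(X')-V(X)$.

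Do the same on $B$, and let a subset $\mathcal Q$ of one of its families give the sets $Y$ and $Y'$. Write $M(s,t)=w(D_s\cap D_t)$. By \eqref{cross},
\[\sum_{s\in\mathcal P,\,t\in\mathcal Q}M(s,t)=\gamma(X\cup Y')+\gamma(X'\cup Y)-\gamma(X'\cup Y')-\gamma(X\cup Y).\]
The families divide $M$ into at most $4r^4$ blocks, and a rectangle sum within a block costs four evaluations. A block has at most $rk$ rows and at most $rk$ columns. By disjointness, its row and column sums are at most $2r$, and its total is at most $2d$. Lemma~\ref{matrix} therefore finds $M$ within the stated bound.

Finally, $M(s,t)$ is the sum of $m(s',t')$ over the traces with $e_s\in s'\subseteq s$ and $e_t\in t'\subseteq t$. So we can recover the numbers $m(s,t)$ in increasing order of $|s|+|t|$.
\end{proof}

\begin{Lemma}\label{traces}
With $r^{O(1)}n$ further evaluations we can find, for every edge $e$ and every $j$, the set of traces on $C_j$ of the ends of $e$.
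\end{Lemma}

\begin{proof}
We first find the traces on a class $C$, with their multiplicities. Begin with the partition of $C$ into singletons. On $\{e\}$ the only possible trace is $\{e\}$, with multiplicity $\gamma(\{e\})$. In round $h=0,1,\ldots$, merge consecutive parts in pairs. At the start of this round all parts have size $2^h$, except that the last may be smaller, so the round has at most $|C|/2^h$ merges.

To merge $A$ and $B$, apply Lemma~\ref{merge}. All weights are $1$, so $m(s,t)$ is the multiplicity of $s\cup t$ on $A\cup B$. The multiplicities of the traces lying wholly in $A$ or wholly in $B$ follow by subtraction. The merge lowers the sum of $|V(P)|$ over all parts $P$ by $d=|V(A)\cap V(B)|$, and this sum is initially at most $r|C|$. So the total number of evaluations is at most
\[r^{O(1)}\Big(r|C|+\sum_{h\geq0}\frac{|C|}{(h+1)^2}\Big)=r^{O(1)}|C|.\]

Now apply Lemma~\ref{merge} to each pair of distinct non-empty classes, at a total cost of $r^{O(1)}n$. Let $e\in C_i$. The traces of its ends on $C_i$ are the traces $s$ that contain $e$. Their traces on another class are those $t$ with $m(s,t)>0$ for some such $s$.
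\end{proof}

We do not yet know which traces belong to the same vertex. Indeed $\gamma$ need not determine this, since a triangle and three parallel edges have the same connectivity function. We show instead that a few more evaluations determine the function $\gamma(e|\cdot)$.

Fix an edge $e$. Let $\mathcal L_j$ consist of $\emptyset$ and the sets $s-e$, where $s$ is the trace on $C_j$ of an end of $e$. A {\em candidate} at $e$ is a non-empty set $T\subseteq E-e$ with $T\cap C_j\in\mathcal L_j$ for every $j$. Put $b=\lceil\log(2r)\rceil$ and $\ell=8b$. Form a set $W$ by taking, for every $j$, some $\min(\ell,|s|)$ elements of each $s\in\mathcal L_j$, and an element of the symmetric difference of each two distinct members of $\mathcal L_j$. Then $|W|=O(r^3)$, and the following hold:
\begin{enumerate}[(i)]
\item distinct candidates have distinct intersections with $W$;
\item a candidate $T$ with $|T\cap W|<\ell$ is contained in $W$.
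\end{enumerate}
Evaluate $\gamma(e|X)$ for all $X\subseteq W$ with $|X|\leq\ell$. There are at most $(|W|+1)^\ell\leq2^{O(r)}$ such sets.

\begin{definition}
An {\em admissible list} at $e$ is a multiset $\Sigma$ of at most $r$ candidates such that $\sum_{T\in\Sigma}\chi_T(X)=\gamma(e|X)$ for all $X\subseteq W$ with $|X|\leq\ell$.
\end{definition}

By \eqref{marginal}, the sets $S_v-e$ with $v\in V(e)$ form an admissible list, which we call the {\em true list}. The halving step in the next proof is a standard device in the interpolation of sparse polynomials; see \cite{RB}.

\begin{Lemma}\label{local}
If $\Sigma$ is admissible at $e$, then $\sum_{T\in\Sigma}\chi_T(X)=\gamma(e|X)$ for every $X\subseteq E-e$.
\end{Lemma}

\begin{proof}
For $T\subseteq E-e$, let $\mu_T$ be its multiplicity in $\Sigma$ minus its multiplicity in the true list. Let $\mathcal F=\{T:\mu_T\neq0\}$, so that $|\mathcal F|\leq2^b$. Put $\phi(A)=\sum_{T\supseteq A}\mu_T$. We must show that the function
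\begin{equation}\label{expansion}
\sum_T\mu_T\chi_T(X)=\sum_{A\subseteq X}\big((-1)^{|A|}\phi(A)-\mu_A\big)
\end{equation}
is zero. By admissibility and M\"obius inversion,
\begin{equation}\label{small}
(-1)^{|A|}\phi(A)=\mu_A\quad\text{whenever $A\subseteq W$ and $|A|\leq\ell$.}
\end{equation}

Let $B$ be a $b$-element subset of $W$ that lies in a member of $\mathcal F$. We claim that $B$ lies in a member of $\mathcal F$ of size at most $2b$. Start with the members of $\mathcal F$ that contain $B$. While more than one remains, use (i) to choose an element of $W$ that lies in some but not all of them. Keep either those that contain it or those that do not, whichever are fewer. After at most $b$ steps a single set $T$ remains. So there are $I,J\subseteq W$ with $|I|+|J|\leq b$ such that $T$ is the only member of $\mathcal F$ that contains $B\cup I$ and avoids $J$. By inclusion and exclusion,
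\[0\neq\mu_T=\sum_{J'\subseteq J}(-1)^{|J'|}\phi(B\cup I\cup J').\]
Hence $\phi(A)\neq0$ for some $A$ with $B\subseteq A\subseteq W$ and $|A|\leq2b$. By \eqref{small} we have $A\in\mathcal F$, which proves the claim.

If some $T\in\mathcal F$ had $|T\cap W|\geq\ell$, then counting the $b$-element subsets of $T\cap W$ would give
\[8^b\leq\binom{8b}{b}\leq2^b\binom{2b}{b}<8^b.\]
So, by (ii), every member of $\mathcal F$ is a subset of $W$ of size less than $\ell$. A term on the right of \eqref{expansion} is zero unless $A$ lies in a member of $\mathcal F$, and in that case it is zero by \eqref{small}.
\end{proof}

We can now finish the construction.

\begin{Theorem}\label{build}
With $2^{O(r)}n$ evaluations of $\gamma$ we can find a hypergraph $H'$ of rank at most $r$ with $\gamma_{H'}=\gamma$. For $r=2$ this takes polynomial time.
\end{Theorem}

\begin{proof}
Make the evaluations described above, for every edge. Then search for a hypergraph $H'$ in which, for each edge $e$, the stars of the ends of $e$, with $e$ removed, form an admissible list. The search uses no evaluations, and it succeeds because $H$ is such a hypergraph. By \eqref{marginal} and Lemma~\ref{local}, we have $\gamma_{H'}(e|X)=\gamma(e|X)$ for all $e$ and $X$. Hence $\gamma_{H'}=\gamma$.

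It remains to make the search efficient when $r=2$. Each edge has a bounded number of candidates, so we can compute all admissible lists. The function $\chi_T$ is non-zero and determines $T$, since $T=\{g:\chi_T(\{g\})<1\}$. So, by Lemma~\ref{local}, two admissible lists at the same edge that share a member are equal. The same lemma shows that the union of any admissible list at $f$ is $\{g\neq f:\gamma(f|\{g\})<\gamma(f|\emptyset)\}$, which is the set of edges adjacent to $f$ in $H$.

Choose an edge $e$ and assign an admissible list to it. Whenever the list assigned to an edge $f$ contains $T$, and $g\in T$, assign to $g$ the admissible list that contains $T+f-g$. Abandon the attempt if there is no such list, if it differs from a list already assigned to $g$, or if the multiplicity of $T+f-g$ at $g$ differs from that of $T$ at $f$.

An attempt that starts with the true list assigns only true lists, so some attempt succeeds. Any successful attempt reaches exactly the edges of the component of $H$ containing $e$. The distinct sets $T+f$, each taken with its common multiplicity, are then the stars of a hypergraph on these edges that has the assigned lists. Treating the components in turn gives $H'$.
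\end{proof}

\section{Comparing the Hypergraph with the Given Function}

In this section $H$ is a known hypergraph on $E$ of rank at most $r$, with connectivity function $\gamma$, and $\lambda$ is an arbitrary connectivity function on $E$. We put $\Delta=\lambda-\gamma$. For a set $K$ of vertices we write $S_K=\bigcup_{v\in K}S_v$. We first show how to check that $\Delta$ vanishes on an interval.

\begin{definition}
Let $P\subseteq R\subseteq E$. For $f\in R-P$, let $U_f$ be the union of the sets $S_v-P$ over the ends $v$ of $f$ with $S_v\subseteq R$. The {\em tests} for $(P,R)$ are $P$, $R$, and all sets $Y$ and $Y+f$, where
\[Y=R-f-S_L-Z,\qquad f\in R-P,\quad L\subseteq V(f),\quad Z\subseteq U_f.\]
\end{definition}

The number of tests is at most
\begin{equation}\label{count}
2+2^{r+1}\sum_{f\in R-P}2^{|U_f|}.
\end{equation}

\begin{Lemma}\label{interval}
If $\Delta$ vanishes on the tests for $(P,R)$, then $\Delta(X)=0$ whenever $P\subseteq X\subseteq R$.
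\end{Lemma}

\begin{proof}
Let $P\subseteq X\subseteq R$ and $f\in R-X$. Let $L$ be the set of ends of $f$ that are empty for $X$, and put $Y=R-f-S_L-(U_f-X)$. Then $X\subseteq Y$, and the same ends of $f$ are empty for $X$ and for $Y$.

An end that is full for $X$ is full for $Y$. Suppose that an end $v$ is not full for $X$. If $S_v\not\subseteq R$, then $v$ is not full for $Y$. If $S_v\subseteq R$, then an edge of $S_v-f-X$ lies in $U_f-X$, and again $v$ is not full for $Y$. Since $Y$ and $Y+f$ are tests, submodularity and \eqref{marginal} give
\[\lambda(f|X)\geq\lambda(f|Y)=\gamma(f|Y)=\gamma(f|X).\]
So $\Delta$ is non-decreasing on the sets between $P$ and $R$. As $\Delta(P)=\Delta(R)=0$, it vanishes on all of them.
\end{proof}

We now choose the intervals. Order the edges as $e_1,\ldots,e_n$, and put $B_i=\{e_1,\ldots,e_{i-1}\}$. Call an end $v$ of $e_i$ {\em new} if $S_v\cap B_i=\emptyset$. Let $N_i$ be the union of $\{e_i\}$ and the stars of the new ends of $e_i$. Each vertex is a new end of just one edge, so
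\begin{equation}\label{new}
\sum_{i=1}^n|N_i|\leq n+\sum_v|S_v|\leq(r+1)n.
\end{equation}

\begin{definition}
Let $\kappa:E\to\{1,\ldots,2r+2\}$ be any map. A {\em $\kappa$-pair} is a pair $(P,R)$ of the form
\[P=(B_i\cup S_K)-e_i,\qquad R=P\cup\big(N_i\cap\kappa^{-1}(J)\big),\]
where $1\leq i\leq n$, $K\subseteq V(e_i)$, and $J$ is an $(r+1)$-element subset of $\{1,\ldots,2r+2\}$. We write $\mathcal T_\kappa$ for the family of all tests for $\kappa$-pairs.
\end{definition}

\begin{Lemma}\label{enough}
If $\Delta$ vanishes on $\mathcal T_\kappa$, then $\lambda=\gamma$.
\end{Lemma}

\begin{proof}
We show by induction on $i$ that $\Delta(e_i|X)=0$ for all $X\subseteq E-e_i$. This suffices, since $\Delta(\emptyset)=0$. By \eqref{symmetry}, we need only prove that $\Delta(e_i|X)\leq0$ for all such $X$. By induction, adding edges of $B_i$ to a set does not change the value of $\Delta$, so we may assume that $B_i\subseteq X$.

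Let $K$ be the set of ends of $e_i$ that are full for $X$, and put $P=(B_i\cup S_K)-e_i$. Form $Z$ by choosing an edge of $S_v\cap X$ for each new end $v$ that is not empty for $X$. Then $Y=P\cup Z$ is a subset of $X$, and the same ends of $e_i$ are full for $X$ and for $Y$. The same ends are also empty. For new ends this follows from the choice of $Z$, and the stars of the other ends meet $B_i$.

The set $Z+e_i$ lies in $N_i$ and has at most $r+1$ elements, so it lies in $N_i\cap\kappa^{-1}(J)$ for some $J$ of size $r+1$. Applying Lemma~\ref{interval} to the corresponding $\kappa$-pair gives $\Delta(Y)=\Delta(Y+e_i)=0$. Therefore
\[\lambda(e_i|X)\leq\lambda(e_i|Y)=\gamma(e_i|Y)=\gamma(e_i|X).\qedhere\]
\end{proof}

The sets $U_f$ can be large. However, for a random $\kappa$ the chance that a given set lies in $\kappa^{-1}(J)$ exactly offsets the number of its subsets.

\begin{Lemma}\label{few}
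There is a map $\kappa$ with $|\mathcal T_\kappa|\leq16(r+1)32^rn$. For fixed $r$, such a map can be found in polynomial time.
\end{Lemma}

\begin{proof}
Fix $i$, $K$ and $J$, and note that $P$ does not depend on $\kappa$. We have $R-P\subseteq N_i$. For $f\in R-P$, the set $U_f$ equals $S_L-P$ for some $L\subseteq V(f)$, and lies in $\kappa^{-1}(J)$. So \eqref{count} is at most
\begin{equation}\label{estimate}
2+2^{r+1}\sum_{f\in N_i}\ \sum_{L\subseteq V(f)}2^{|S_L-P|}\,[S_L-P\subseteq\kappa^{-1}(J)].
\end{equation}
Choose the values of $\kappa$ independently and uniformly. Each edge lies in $\kappa^{-1}(J)$ with probability $1/2$, so each term of the double sum has expectation $1$. The expectation of \eqref{estimate} is therefore at most $2+2^{2r+1}|N_i|\leq4^{r+1}|N_i|$.

For each $i$ there are at most $2^r4^{r+1}$ choices of $K$ and $J$. By \eqref{new}, the sum of \eqref{estimate} over all $i$, $K$ and $J$ has expectation at most $16(r+1)32^rn$. For fixed $r$, we can compute its conditional expectation, given some values of $\kappa$, in polynomial time. So we can choose the values one at a time without increasing it.
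\end{proof}

Lemmas~\ref{enough} and~\ref{few} together give the main result of this section.

\begin{Theorem}\label{compare}
For every hypergraph $H$ on $E$ of rank at most $r$, there is a family of at most $16(r+1)32^rn$ subsets of $E$ on which no other connectivity function agrees with $\gamma_H$. For fixed $r$, the family can be computed from $H$ in polynomial time.
\end{Theorem}

The upper bounds in Theorems~\ref{graphs} and~\ref{hypergraphs} now follow. Given $\lambda$, run the algorithm of Theorem~\ref{build} with $\lambda$ in place of $\gamma$. Reject if a value of $\lambda$ is not in $\{0,\ldots,rn\}$, if a step cannot be carried out, or if the algorithm exceeds its bound on evaluations (or on time, when $r=2$). Otherwise we obtain a hypergraph $H'$ of rank at most $r$. Accept exactly when $\lambda$ agrees with $\gamma_{H'}$ on the family given by Theorem~\ref{compare}. If we accept, then $\lambda=\gamma_{H'}$. If $\lambda$ comes from a hypergraph of rank at most $r$, then Theorem~\ref{build} ensures that we accept.

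\section{Lower Bounds}

We use a perturbation argument of the kind applied to submodular minimisation by Graur, Pollner, Ramaswamy and Weinberg \cite{GPRW}.

\begin{Lemma}\label{lower}
Let $2\leq r<n$ and $k=\lfloor n/(r+1)\rfloor$. There is a hypergraph $H$ on $E$ of rank $r$ with the following property. For any family of fewer than $(2^r-1)k$ subsets of $E$, some connectivity function that is not integer-valued agrees with $\gamma_H$ on that family.
\end{Lemma}

\begin{proof}
Choose disjoint subsets $E_1,\ldots,E_k$ of $E$, each of size $r+1$. Let the stars of $H$ be the two-element subsets of the sets $E_i$. Then $\gamma_H(X)=\sum_iu_i(X\cap E_i)$, where $u_i(X)=|X||E_i-X|$. For $X,Y\subseteq E_i$ we have
\[u_i(X)+u_i(Y)-u_i(X\cup Y)-u_i(X\cap Y)=2|X-Y||Y-X|.\]
This is positive unless one of $X$ and $Y$ contains the other, and in that case every set function satisfies the submodular inequality. So all sufficiently small perturbations of $u_i$ are submodular.

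Consider the functions $h(X)=\sum_ih_i(X\cap E_i)$, where $h_i$ is a symmetric set function on $E_i$ with $h_i(\emptyset)=0$. They form a vector space of dimension $(2^r-1)k$, so some non-zero $h$ vanishes on the given family. For small $\varepsilon>0$, the function $\gamma_H+\varepsilon h$ is as required.
\end{proof}

An algorithm that accepts $\gamma_H$ after fewer than $(2^r-1)k$ evaluations must therefore also accept a connectivity function that comes from no hypergraph. This completes the proof of Theorem~\ref{hypergraphs}. Since $3\lfloor n/3\rfloor\geq n-2$, it also completes the proof of Theorem~\ref{graphs}.

Finally, linearly many evaluations are needed for graphs even when the function is known to be integer-valued.

\begin{Theorem}
A deterministic algorithm that decides whether an integer-valued connectivity function on $n$ elements is graphic needs at least $(1-o(1))n$ evaluations in the worst case.
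\end{Theorem}

\begin{proof}
Let $A$ and $B$ be disjoint subsets of $E$ of size $m=\lfloor n/2\rfloor\geq2$. Consider the cycles with edge set $A\cup B$ whose edges alternate between $A$ and $B$, adding an isolated edge if $n$ is odd. There are $m!(m-1)!/2$ such cycles with distinct edge adjacencies, and their connectivity functions take values in $\{0,2,\ldots,2m\}$.

Suppose that the algorithm uses at most $q$ evaluations, where $(m+1)^q<m!(m-1)!/2$. Then two of these cycles, $G$ and $G'$, give it the same sequence of answers. The integer-valued connectivity function $\lambda=(\gamma_G+\gamma_{G'})/2$ also gives these answers, and so is accepted. Thus $\lambda=\gamma_F$ for some graph $F$.

Put $\iota(e,f)=\lambda(\{e\})+\lambda(\{f\})-\lambda(\{e,f\})$. By \eqref{marginal}, this is a sum over the common ends $v$ of $e$ and $f$ in $F$, where $v$ contributes $2$ if $|S_v|=2$ and $1$ otherwise. Choose $e$ and $f$ that are adjacent in $G$ but not in $G'$. Then $\iota(e,f)=1$, so $F$ has a star with at least three edges. The isolated edge has $\lambda$-value zero and so lies in no star. Hence this star contains two edges of $A$ or two edges of $B$, and $\iota$ is positive on that pair. But such a pair is adjacent in neither $G$ nor $G'$, so $\iota$ is zero on it. This contradiction shows that
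\[q\geq\frac{\log\big(m!(m-1)!/2\big)}{\log(m+1)}=(1-o(1))n.\qedhere\]
\end{proof}

\end{document}
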